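\documentclass[prb,twocolumn,english]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Rot}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Thermalizing a trapped ion with atoms of any mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\textbf{Ultracold atoms can cool a single ion held in a Paul trap\cite{Zipkes2010}, but they do not bring it to their own temperature. Collisions convert the driven micromotion into heat. As a result, stray fields set an energy floor\cite{Zipkes2010,Zipkes2011}, a uniform gas of atoms more than about twice as heavy as the ion causes runaway heating\cite{Major1968,Zipkes2011,Chen2014}, and the trap does work on a colliding pair even when it is perfectly compensated\cite{Cetina2012}. Here we show theoretically that all three limits depend on the drive waveform and can be overcome at fixed harmonic confinement by driving the trap with short, balanced bursts. In the Langevin collision model we prove that the ion's energy distribution then comes arbitrarily close to the Boltzmann distribution of the gas, for any mass ratio and any static stray field. A duty cycle of 1\% already gives a steady state at mass ratio 12. For classical collisions in the long-range polarization potential, the work done by the trap tends to zero in probability. We also prove a limit that no waveform can remove: above mass ratio 9/4, rare events make the mean energy diverge in every periodically driven electric quadrupole trap.}

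Zipkes \emph{et al.}\cite{Zipkes2010} cooled Yb$^+$ to about 2\,mK in a Rb condensate, a temperature compatible with their residual micromotion. Later experiments reached the quantum regime of atom--ion scattering by pairing a heavy ion with a very light atom\cite{Feldker2020}. The atom-to-ion mass ratio $\xi$ matters because collisions multiply the ion's energy by random factors, which produces power-law tails\cite{DeVoe2009}. In a sinusoidally driven linear trap filled with a uniform gas, the mean energy diverges\cite{Chen2014} above $\xi\approx1.3$. Simulations find that the steady state itself disappears\cite{Zipkes2011} above $\xi\approx2.17$. Even for Yb$^+$ in Li at 2\,$\mu$K, recent simulations give ion energies two orders of magnitude above that of the bath\cite{Chowdhury2026}.

Known remedies change the gas or the confining potential. One can localize the atoms near the radio-frequency (RF) null\cite{Zipkes2011,Holtkemeier2016}, use an anharmonic $2n$-pole trap, whose critical mass ratio\cite{Holtkemeier2016} is about $1.4(n-1)$, or trap the ion optically\cite{Schmidt2020}. Closest to our work, Trimby \emph{et al.}\cite{Trimby2022} asked whether the field-free intervals of a digital drive improve cooling. Their simulations gave the same mean energies as a sinusoidal drive. In their waveform, however, the field-free intervals separate pulses of opposite sign, so the ion crosses them with its full micromotion velocity. We use pulses that bring this velocity back to zero. A related idea in laser cooling is to pulse the light at the turning points of the micromotion\cite{Kato2022}.

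Between collisions an ion of mass $m$ obeys
\begin{equation}
\ddot x=-K(t)x+f ,
\label{eom}
\end{equation}
where $x\in\mathbb{R}^3$ and $f$ is the acceleration due to a static stray field. The symmetric matrix $K$ has period $\tau$ and is traceless by Laplace's equation. We first adopt the standard Langevin model\cite{Zipkes2011,Chen2014}. Instantaneous collisions occur at a constant Poisson rate $\Gamma$ and change the ion's velocity by
\begin{equation}
\Delta v=\beta(\Rot-1)(v-u),\qquad \beta=\frac{\xi}{1+\xi}.
\label{coll}
\end{equation}
Here $\Rot$ is a uniformly random rotation and $u$ is the velocity of an atom drawn from a Maxwell distribution at temperature $T$. As in ref.~\onlinecite{Zipkes2011}, the ultracold limit is $T=0$. We write $\Ex$ for expectation values and $\langle\cdot\rangle$ for averages over one drive period.

Our trap is an ordinary linear Paul trap,
\begin{equation}
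K(t)=K_0-\ddot g(t)\,G,\qquad G=\mathrm{diag}(1,-1,0),
\end{equation}
with $K_0=(\omega_0^2/32)\,\mathrm{diag}(-1,-1,2)$. The axial frequency $\omega_0/4$ is chosen for definiteness and gives nearly the aspect ratio of ref.~\onlinecite{Zipkes2010}. In each period the electrodes receive a single cosine cycle of frequency $\Omega=2\pi/(\delta\tau)$, where $\delta$ is the duty cycle:
\begin{equation}
g(t)=\frac{\omega_0}{\Omega}\sqrt{\frac{2}{\delta}}\,\Bigl[1+\cos\Omega\bigl(t-\tfrac{\tau}{2}\bigr)\Bigr]
\label{burst}
\end{equation}
for $|t-\tau/2|\le\delta\tau/2$, and $g=0$ in the gaps between these bursts. We set $\eps=\omega_0\tau$ and assume $\delta\le0.01$ and $\eps\le0.3$ throughout.

Each burst focuses in both radial directions, like a quadrupole triplet in beam optics. The micromotion velocity is $\dot gGx$, up to a remainder of order $\eps\omega_0|x|$. Its mean square is fixed by the confinement, since $\langle\dot g^2\rangle=\omega_0^2$ for every $\delta$. A product of random factors, however, grows or decays according to the mean of their \emph{logarithms}. A fraction $\delta$ of the collisions fall within a burst and multiply the energy by up to about $1/\delta$. They contribute $\delta\ln(1/\delta)$, which vanishes with $\delta$. All other collisions cool almost as they would in a static trap.

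To make this precise, let $E$ be the secular energy, which is exactly conserved between collisions (see Methods). Let $E_{mm}=m(f_1^2+f_2^2)/(2\omega_0^2)$. This is approximately the excess micromotion energy that the stray field would cause in a sinusoidal trap of the same strength.

\emph{Theorem 1. (a) Suppose that}
\begin{equation}
\frac{\xi}{(1+\xi)^2}>0.16\,\eps^2+\frac{\delta}{1-\delta}\ln\frac{2.2}{\delta}.
\label{criterion}
\end{equation}
\emph{Then, for all sufficiently small $\Gamma>0$ and any $T$ and $f$, the ion relaxes from every initial state to a unique $\tau$-periodic steady state.}

\emph{(b) Fix any $\xi>0$ and $0<p<2$. Take $\delta$ and $\eps$ small enough, and then $\Gamma$ small enough. There is a random variable $E_{th}(t)$, distributed exactly as the energy of a static three-dimensional oscillator at temperature $T$, such that}
\begin{multline}
\limsup_{t\to\infty}\Ex\bigl|\sqrt{E}-\sqrt{E_{th}}\bigr|^p\\
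\le C\,(\eps^p+\delta^{1-p/2})\,(k_BT+E_{mm})^{p/2},
\label{thermal}
\end{multline}
\emph{where $C$ depends only on $\xi$ and $p$.}

For $\delta=0.01$ and $\eps=0.3$ the right side of (\ref{criterion}) is below $0.069$, whereas $12/13^2>0.071$. A steady state therefore exists for $1/12\le\xi\le12$, more than five times the sinusoidal runaway threshold. This range includes an ion of mass 9\,u in $^{87}$Rb. For that ion, one 10\,ns cycle per microsecond with an amplitude of 62\,V on ideal electrodes at 0.5\,mm realizes these parameters, with $\omega_0=2\pi\times48$\,kHz. For $\eps^2=\delta\to0$, the guaranteed range extends to $\xi\sim1/[\delta\ln(1/\delta)]$.

Part (b) shows that the energy distribution and all its moments of order $0<s<1$ converge to their thermal values as $\delta,\eps\to0$. At $T=0$, choosing $p=1$ and $\eps^2=\delta$ and applying Markov's inequality bounds the median energy by a constant times $\delta E_{mm}$. With a sinusoidal drive it is a fixed multiple\cite{Zipkes2011} of $E_{mm}$. The micromotion floor on typical energies, as considered in ref.~\onlinecite{Zipkes2010}, can thus be lowered by any factor without improving the compensation of stray fields.

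The restriction $s<1$ cannot be lifted for all masses, either by our drive or by any other.

\emph{Theorem 2. Let $K(t)$ be any piecewise continuous, periodic, symmetric and traceless matrix for which all solutions of $\ddot x=-Kx$ are bounded. If $\xi>9/4$ and $T>0$, then for all sufficiently small $\Gamma>0$ the mean kinetic energy grows at least as fast as $e^{\lambda t}$, where}
\begin{equation}
\liminf_{\Gamma\to0}\frac{\lambda}{\Gamma}\ge\beta\Bigl(\frac{13}{9}\beta-1\Bigr)>0 .
\label{nogo}
\end{equation}

This covers digital, rotating and periodic multi-tone drives, without any pseudopotential approximation. The proof rests on a sum rule: the ratio of driven to random kinetic energy, summed over the three directions, has a time average of at least 2. The value 2 is familiar from the weakly driven linear trap\cite{Chen2014}, so the sum rule is sharp. We do not know whether $9/4$ is sharp. The two theorems are compatible because a distribution can be close to thermal and still have a rare tail with infinite mean. A comparison of mean energies can therefore miss the benefit of a waveform.

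At the lowest energies, collisions are no longer instantaneous. The potential $U(r)=-C_4/(2r^4)$ pulls the ion away from the RF null on the length scale $R=(C_4/m\omega_0^2)^{1/6}$, with associated energy $E_R=m\omega_0^2R^2/2$. For a sinusoidal drive with Mathieu parameter $q$ and a small repulsive core, Cetina \emph{et al.}\cite{Cetina2012} found that the trap then does work of order
\begin{equation}
W_0=4\beta^{5/3}q^{-2/3}E_R .
\end{equation}
Since $q<1$, this cannot be made small at fixed confinement, and a faster drive increases it. The burst drive behaves in the opposite way. Consider the exact classical motion of the ion and one atom in three dimensions, with the potential $U$ and a hard core of radius $r_0$. In the corresponding static trap the pair would conserve
\begin{multline}
H=\tfrac12m|v|^2+\tfrac12\xi m|u|^2+U(r)\\
+\tfrac12m\,x\cdot(K_0+\omega_0^2G^2)x-mf\cdot x .
\end{multline}
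Let $t_n$ denote the start of the $n$th burst.

\emph{Theorem 3. Fix $\xi$, $f$, $\omega_0$, a duration $t_*$ and a probability $P_0<1$. Let the pair start at $t_0$ with a fixed, bounded probability density whose support is bounded and lies in $r\ge R$. There is a constant $C$ such that, for all small $\eps$, all $\delta\le\eps^2$ and all $0<r_0\le\eps R$,}
\begin{equation}
\max_{0\le t_n-t_0\le t_*}|H(t_n)-H(t_0)|\le C\eps^{1/3}E_R
\label{work}
\end{equation}
\emph{with probability at least $P_0$.}

The bound allows any number of close encounters. It is uniform as $r_0\to0$, so it does not require a drive faster than the collision with the core.

Micromotion heating of the typical ion can thus be made arbitrarily weak in a harmonic Paul trap. The cost is a faster drive and a higher peak voltage, which scales as $\eps^{-1}\delta^{-3/2}$ at fixed $\omega_0$. Our results are classical, assume an ideal quadrupole field, and have not been tested experimentally. Theorems 1 and 2 concern the dilute limit. Theorem 3 concerns one atom over a bounded time and does not establish a steady state with long-range forces. In a trap of finite depth, the tail required by Theorem 2 will cause occasional loss, which localizing the gas\cite{Holtkemeier2016} may reduce. Whether a burst drive allows a condensate to cool an ion to its motional ground state remains open.

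\section*{Methods summary}

We transform the collision-free motion exactly into rotations, using the envelope functions of Courant and Snyder\cite{Courant1958}, and bound these functions for the drive (\ref{burst}). Collisions then generate a random affine recursion of the type studied by Kesten\cite{Kesten1973}, whose relevance to trapped ions was noted in ref.~\onlinecite{Chen2014}. A fractional moment of this recursion contracts, and comparison with a static trap gives Theorem 1. Theorem 2 follows from the growth of the determinant of the phase-space covariance matrix, combined with Laplace's equation. For Theorem 3 we bound the energy error in one period and sum the errors using Liouville's theorem.

\section*{Methods}

We use units with $m=\omega_0=1$, so that $\tau=\eps$ for the burst drive.

\subsection{Ion motion in the burst trap}

For each axis $j$ we seek a constant $\omega_j>0$ and a positive periodic function $b_j$ with
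\begin{equation}
\ddot b_j+K_{jj}b_j=\omega_j^2/b_j^3 .
\label{envelope}
\end{equation}
Axially, $b_3=1$ and $\omega_3=1/4$. For a radial axis put $b=e^{\pm g+h}$, with the sign of $G_{jj}$. Then (\ref{envelope}) becomes
\begin{equation}
\ddot h=\tfrac1{32}+\omega^2b^{-4}-(\pm\dot g+\dot h)^2 .
\label{heq}
\end{equation}
We solve this on $[0,\eps/2]$ with $h(0)=\dot h(0)=0$, for $0.7\le\omega^2\le1.5$. On this interval $g$ increases from 0 to $\eps\sqrt{2\delta}/\pi<0.0136$, and $\int\dot g^2dt=\eps/2$.

As long as $|\dot h|\le\eps$, we have $|h|\le\eps^2/2\le0.045$ and hence $b^{\pm4}<1.27$. The integral of $(\pm\dot g+\dot h)^2$ is then at most $(1+4\times0.0136+\eps^2)\eps/2<1.15\,\eps/2$. Equation (\ref{heq}) gives $-0.58\,\eps<\dot h<0.97\,\eps$, so the assumption $|\dot h|\le\eps$ holds on the whole interval. Over the whole interval the same integral is at least $(1-4\times0.0136)\eps/2>0.94\,\eps/2$. Because
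\[
\tfrac1{32}+0.7\times1.27<0.94,\qquad \tfrac1{32}+\tfrac{1.5}{1.27}>1.15,
\]
$\dot h(\eps/2)$ is negative for $\omega^2=0.7$ and positive for $\omega^2=1.5$. It vanishes for some intermediate value, which we take as $\omega_j^2$. Then $\dot b=0$ at both $0$ and $\eps/2$. Since $K$ is even about these points, reflection extends $b$ to a periodic solution. It satisfies
\begin{equation}
0.7\le\omega_j^2\le1.5,\quad b_j^{\pm4}<1.27,\quad |\dot b_j/b_j|\le\phi,
\label{bbounds}
\end{equation}
where $\phi(t)=\eps+|\dot g(t)|$. Also $b_j=1+O(\eps)$, and averaging (\ref{heq}) gives $\omega_j^2=31/32+O(\eps)$.

Define
\[
X_j=\frac{\omega_jx_j}{b_j},\quad V_j=b_jv_j-\dot b_jx_j,\quad \alpha_j=\frac{b_j\dot b_j}{\omega_j},
\]
so that $v_j=(V_j+\alpha_jX_j)/b_j$. By (\ref{eom}) and (\ref{envelope}), the amplitude $a=X_j+iV_j$ obeys
\[
\dot a=-i\omega_jb_j^{-2}a+ib_jf_j .
\]
For $f=0$ this is a rotation through the angle $\mu_j=\eps\omega_j\langle b_j^{-2}\rangle$ per period, with $\eps/4\le\mu_j<1.4\,\eps<\pi$.

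For $f\ne0$ there is consequently a unique periodic orbit $(x_p,v_p)$. On it, $a-f_j/\omega_j$ is driven by $if_j(b_j-b_j^{-2})$. Its modulus is therefore at most
\[
\frac{\eps|f_j|\max|b_j-b_j^{-2}|}{|1-e^{i\mu_j}|}=O(\eps|f_j|),
\]
and it vanishes for $j=3$. Since $|\alpha_j|=O(\phi)$, we obtain
\begin{equation}
|v_p(t)|\le C\phi(t)\sqrt{E_{mm}} .
\label{vp}
\end{equation}
From now on $Z=(X,V)$ is formed from $x-x_p$ and $v-v_p$. It only rotates between collisions, and the secular energy is defined as $E=|Z|^2/2$.

\subsection{Existence of the steady state}

Let $B=\mathrm{diag}(b_j)$ and $\alpha=\mathrm{diag}(\alpha_j)$. By (\ref{coll}), a collision acts as $Z\to LZ+\zeta$, where
\begin{align*}
LZ&=\bigl(X,\;V+\beta B(\Rot-1)B^{-1}(V+\alpha X)\bigr),\\
\zeta&=\bigl(0,\;\beta B(\Rot-1)(v_p-u)\bigr).
\end{align*}
For any vector $w$, $\Rot w$ has mean zero and covariance $|w|^2/3$ times the identity. Hence, at fixed $Z$ and collision time,
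\begin{multline}
\Ex|LZ|^2=|Z|^2+\sum_j\bigl[-2\beta V_j(V_j+\alpha_jX_j)\\
+\beta^2c_j(V_j+\alpha_jX_j)^2\bigr],
\label{onecoll}
\end{multline}
with $c_j=1+\tr B^2/(3b_j^2)$.

Average (\ref{onecoll}) along a free orbit over the times $t+n\tau$, $0\le n<N$. Since $0<\mu_j<\pi$, both $X_j^2$ and $V_j^2$ average to $(X_j^2+V_j^2)/2$, and $X_jV_j$ averages to zero, with errors $O(|Z|^2/N)$. The result is at most $[M(t)+O(1/N)]|Z|^2$, where
\begin{equation}
M(t)=1-\beta+\tfrac12\beta^2\max_j c_j(1+\alpha_j^2).
\end{equation}
For $0<p<2$, Jensen's inequality bounds the same average of $\Ex|LZ|^p$ by $[M(t)^{p/2}+O(1/N)]|Z|^p$.

Suppose that $\langle M^{p/2}\rangle<1$, and choose $\eta,\kappa>0$ with $(1+\eta)\langle M^{p/2}\rangle<1-\kappa$. Let $\Pi(t,t')$ be the product of all rotations and matrices $L$ in $(t',t]$, and let $\nu(t,t')$ count the collisions in that interval. For an interval of length $N\tau$ and a unit vector $z$, expansion in the number of collisions gives
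\begin{multline*}
\Ex\,(1+\eta)^{\nu}|\Pi z|^p\le1+O(\Gamma^2N^2\tau^2)\\
-\Gamma N\tau\bigl[1-(1+\eta)\langle M^{p/2}\rangle-O(1/N)\bigr].
\end{multline*}
The errors are uniform in $z$ and in the starting time, because $L$ is bounded for a given trap. Taking $N$ large and then $\Gamma$ small makes the right side at most $e^{-\kappa\Gamma N\tau}$. Disjoint intervals are independent, and a leftover partial interval costs a factor $1+O(\Gamma N\tau)$. Thus
\begin{equation}
\Ex\,(1+\eta)^{\nu(t,t')}|\Pi(t,t')z|^p\le2e^{-\kappa\Gamma(t-t')}|z|^p .
\label{decay}
\end{equation}

With collision times $s_k$, the solution started at time $t'$ is
\[
Z(t)=\Pi(t,t')Z(t')+\sum_{t'<s_k\le t}\Pi(t,s_k)\zeta_k .
\]
We use $|\sum_{n\ge0}y_n|^p\le C_{\eta,p}\sum_n(1+\eta)^n|y_n|^p$, which follows from subadditivity for $p\le1$ and from H\"older's inequality for $p>1$. Label each term by the number $n$ of later collisions. These collisions are independent of $\zeta_k$, so (\ref{decay}) gives, for $\Gamma\tau\le1$,
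\begin{align}
\Ex\Bigl|\sum_k\Pi(t,s_k)\zeta_k\Bigr|^p
&\le2C_{\eta,p}\Gamma\!\int_{-\infty}^t\!\!e^{-\kappa\Gamma(t-s)}\Ex|\zeta(s)|^pds\nonumber\\
&\le\frac{4C_{\eta,p}}{\kappa}\,\langle\Ex|\zeta|^p\rangle .
\label{source}
\end{align}
The sum therefore converges as $t'\to-\infty$, and its law is a $\tau$-periodic steady state. Any two solutions subject to the same collisions differ by $\Pi z$, which tends to zero in probability by (\ref{decay}). The steady state is thus unique and attracts every initial state.

Since $M$ is bounded above and away from zero, $\langle\ln M\rangle<0$ implies $\langle M^{p/2}\rangle<1$ for small $p$. It remains to bound $\langle\ln M\rangle$.

In the gap around $t=0$, with $k^2=1/32$, the radial envelopes are
\[
b_j^2=1+(\omega_j^2+k^2)\,k^{-2}\sinh^2kt .
\]
For $|t|\le0.15$ this gives $1\le b_j^2\le1+1.54\,t^2$ and $\alpha_j^2\le1.57\,t^2$. Hence $c_{1,2}\le2+0.52\,t^2$ and $c_3\le2+1.03\,t^2$, and $c_j(1+\alpha_j^2)/2\le1+1.9\,t^2$ on all three axes. Therefore
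\begin{equation}
\ln M\le M-1\le-\beta(1-\beta)+1.9\,t^2 .
\label{gap}
\end{equation}
The mean of $t^2$ over the gap is at most $\eps^2/12$.

In a burst, (\ref{bbounds}) gives $c_j\le2.27$ and $\alpha_j^2\le(1.27/0.7)\phi^2$. The mean of $\phi^2$ over the burst is at most $(\delta^{-1/2}+\eps)^2\le1.03^2/\delta$. The mean of $M$ over the burst is then at most $1-\beta+2.2\beta^2/\delta\le2.2/\delta$. By concavity of the logarithm,
\[
\langle\ln M\rangle\le(1-\delta)\bigl[0.16\,\eps^2-\beta(1-\beta)\bigr]+\delta\ln\frac{2.2}{\delta}.
\]
This is negative under condition (\ref{criterion}), which proves Theorem 1(a).

\subsection{Approach to the gas temperature}

For fixed $\xi$ and $p<2$, the same estimates give
\[
\langle M^{p/2}\rangle\le\bigl[1-\beta(1-\beta)+0.16\,\eps^2\bigr]^{p/2}+\delta\,(2.2/\delta)^{p/2}.
\]
For small $\delta$ and $\eps$ this is below a constant less than 1. We can therefore choose $\eta$ and $\kappa$ depending only on $\xi$ and $p$.

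Introduce a reference process $Z^*=(X^*,V^*)$ with the same free rotations, collision times, $\Rot$ and $u$ as the ion, but with the collision rule $\Delta V^*=\beta(\Rot-1)(V^*-u)$. Start it in the Gaussian distribution with covariance $k_BT$ times the identity. The free rotations preserve this distribution. So do the collisions, because they only rotate the relative velocity of two Maxwellian particles at equal temperature. Thus $E_{th}=|Z^*|^2/2$ is exactly thermal at all times.

The difference $D=Z-Z^*$ rotates between collisions and changes in a collision to $LD+(0,\zeta')$, where
\begin{multline*}
\zeta'=\beta B(\Rot-1)\bigl[B^{-1}(V^*+\alpha X^*)+v_p-u\bigr]\\
-\beta(\Rot-1)(V^*-u).
\end{multline*}
From $B=1+O(\eps)$, $\alpha=O(\phi)$ and (\ref{vp}),
\[
|\zeta'|\le C\phi\,\bigl(|Z^*|+|u|+\sqrt{E_{mm}}\bigr).
\]
Moreover $\langle\phi^p\rangle\le C(\eps^p+\delta^{1-p/2})$. Each $\zeta'$ is independent of later collisions, so (\ref{source}) applies to $D$, while the contribution of the initial value decays by (\ref{decay}). Since $|\sqrt E-\sqrt{E_{th}}|\le|D|/\sqrt2$, this proves (\ref{thermal}), both in the steady state and from any initial point.

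\subsection{Mean energy for an arbitrary waveform}

Let $\Sigma$ be a positive definite covariance matrix of $(x,v)$, with position block $Q$ and velocity block $P$. Write its velocity--position block as $AQ$, and set $\Theta=P-AQA^T$. Then $Ax$ is the driven part of the velocity, $\Theta$ is the covariance of the remainder, and $\Theta^{-1}$ is the velocity block of $\Sigma^{-1}$. Define $\Phi=\tr(\Theta^{-1}AQA^T)$.

\emph{Sum rule. If $\Sigma(t)$ is positive definite and periodic under the collision-free motion, and $\tr K=0$, then $\langle\Phi\rangle\ge2$.}

To prove this, we note that (\ref{eom}) implies
\begin{gather*}
\dot Q=AQ+QA^T,\qquad \dot\Theta=-A\Theta-\Theta A^T,\\
\dot A=\Theta Q^{-1}-A^2-K .
\end{gather*}
Put $\sigma=\tr(\Theta Q^{-1})$ and $\chi=\Theta Q^{-1}/\sigma$. Then $\dot\sigma=-4\sigma\,\tr(A\chi)$, and $\tr K=0$ gives
\[
\frac{d}{dt}\frac{\tr A}{\sigma}=1-\frac{\tr A^2-4\,\tr A\;\tr(A\chi)}{\sigma}.
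\]
The left side averages to zero. It therefore suffices to show that, at each time,
\begin{equation}
\sigma\Phi\ge2\,\tr A^2-8\,\tr A\;\tr(A\chi).
\label{pointwise}
\end{equation}
Both sides are invariant under linear changes of coordinates. We may thus take $Q=1$ and $\chi=\mathrm{diag}(\chi_i)$, with $\chi_i>0$ and $\sum\chi_i=1$. Then $\sigma\Phi=\sum_{ij}A_{ij}^2/\chi_i$. For $i\ne j$ we have $\chi_i\chi_j\le1/4$, so $A_{ij}^2/\chi_i+A_{ji}^2/\chi_j\ge4A_{ij}A_{ji}$. This accounts for the off-diagonal terms. With $a_i=A_{ii}$ and $s=\sum a_i$, it remains to show that
\[
I=\sum_i\bigl(a_i^2/\chi_i+8s\chi_ia_i-2a_i^2\bigr)\ge0 .
\]

Changing all signs if necessary, assume $s\ge0$. Let the negative $a_i$ sum to $-n$, so that the positive ones sum to $n+s$. Set $l=(2n+s)^2$. Then $l+8sa_i\ge(2n-s)^2\ge0$. Adding $l\sum\chi_i-l=0$ to $I$ and using the inequality of arithmetic and geometric means, we find
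\[
I\ge2\sum_i|a_i|\Bigl(\sqrt{l+8sa_i}-|a_i|\Bigr)-l .
\]
For negative $a_i$ the bracket is at least $n-s$. For $0\le a_i\le n+s$ it is concave in $a_i$, with endpoint values $2n+s$ and $n+2s$, so it is at least $n+s+\min(n,s)$. Hence
\[
I\ge s^2-2ns+2(n+s)\min(n,s)\ge0 .
\]
This proves (\ref{pointwise}) and the sum rule.

Now include collisions, and put $\gamma=\Gamma\beta$. By (\ref{coll}) the covariance obeys the exact equation
\begin{equation}
\dot\Sigma=\mathcal A\Sigma+\Sigma\mathcal A^T+\gamma\beta\bigl[P+\tfrac13\tr P\bigr]_v+[\mathcal S]_v .
\label{cov}
\end{equation}
Here $\mathcal A(x,v)=(v,-Kx-\gamma v)$, and $[\cdot]_v$ places a matrix in the velocity block. The source $\mathcal S$ comes from the thermal motion of the atoms and the mean velocity of the ion, and satisfies $\mathcal S\ge2\gamma\beta k_BT/\xi$.

By Duhamel's formula, the evolution with $\mathcal S=0$ preserves positive semidefinite matrices. The Perron--Frobenius theorem for cones then gives a nonzero semidefinite solution with $\Sigma(t+\tau)=e^{\lambda\tau}\Sigma(t)$, where $e^{\lambda\tau}$ is the spectral radius of the one-period map.

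This solution cannot have $P\equiv0$. Otherwise $Q$ would be a nonzero constant with $KQ\equiv0$, leaving an unconfined direction. So $\tr P>0$ on some interval. A positive definite source in the velocity block, acting over an interval, makes $\Sigma$ positive definite because $\dot x=v$. Hence $\Sigma(t)>0$ for $\Gamma>0$. For the same reason the true covariance becomes positive definite when $T>0$. It then dominates a positive multiple of $\Sigma(t)$ at all later times, so the mean kinetic energy grows at least as $e^{\lambda t}$.

Integrating $\frac{d}{dt}\ln\det\Sigma=\tr(\Sigma^{-1}\dot\Sigma)$ over one period gives
\begin{equation}
\frac{\lambda}{\gamma}=\frac{\beta}{6}\langle J\rangle-1,\quad
J=\tr(\Theta^{-1}P)+\tfrac13\tr P\;\tr\Theta^{-1}.
\label{rate}
\end{equation}
We have $\tr(\Theta^{-1}P)=3+\Phi$. Also $\tr\Theta\;\tr\Theta^{-1}\ge9$ and $\tr(AQA^T)\,\tr\Theta^{-1}\ge\Phi$. Thus $J\ge6+\frac43\Phi$.

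Normalize $\tr\Sigma(0)=1$ and let $\Gamma\to0$. The spectral radius tends to 1. Every sequence therefore has a subsequence along which $\Sigma$ converges to a periodic collision-free solution $\Sigma_0$.

If $\Sigma_0$ is positive definite, the sum rule gives $\lim\langle J\rangle\ge26/3$. If it is singular, it has a null vector $y(t)=(y_x,y_v)$ that solves the adjoint equations $\dot y_x=Ky_v$, $\dot y_v=-y_x$. The component $y_v$ vanishes only at isolated times. At all other times the Cauchy--Schwarz inequality gives $\tr\Theta^{-1}\ge|y_v|^2/(y^T\Sigma y)\to\infty$. The velocity block of $\Sigma_0$ is nonzero on an interval, as above, so $\langle J\rangle\to\infty$ by Fatou's lemma. In either case (\ref{rate}) gives (\ref{nogo}). Since $\beta>9/13$ is equivalent to $\xi>9/4$, Theorem 2 follows.

\subsection{Work done in a long-range collision}

We now also set $R=1$. Let $\mathbf r$ be the vector from the atom to the ion and $Y$ the centre of mass, so that $x=Y+\beta\mathbf r$. Let $\ell=\mathbf r\times(v-u)$. Denote by $S$ the set of states in which $|H|$, $|Y|$, $|\dot Y|$, $r$ and $|\ell|$ are all at most a constant $\Lambda$, to be fixed below. Put $\rho=\min(1,r)$. In $S$ the speeds are $O(\rho^{-2})$ and the force $F=-\nabla U$ is $O(\rho^{-5})$. A subscript $n$ denotes a value at $t_n$, and we define
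\[
e_n=\eps^2\rho_n^{-5}.
\]

\emph{One period.} Fix $0<\theta<1$. Suppose that the state at $t_n$ lies in $S$ and that $\rho_n\ge\theta\eps^{1/3}$. We claim that, once $\eps$ is small enough in terms of $\theta$ and $\Lambda$,
\begin{equation}
H_{n+1}-H_n=O(e_n).
\label{step}
\end{equation}
Implied constants may depend on $\Lambda$, but not on $\theta$, $\eps$, $\delta$ or $r_0$.

Let $w=v-\dot gGx$, which equals $v$ outside the bursts. Then
\begin{align*}
\dot x&=w+\dot gGx,\qquad \xi\dot u=-F,\\
\dot w&=-\dot gGw-\dot g^2G^2x-K_0x+f+F .
\end{align*}
A burst lasts at most $\eps^3$, and over it $\int|\dot g|dt\le\eps^2$ and $\int\dot g^2dt=\eps$. While the speeds and force obey the bounds above, positions change by $O(\eps^2+\eps^3\rho_n^{-2})=O(\eps^2)$. The velocities $w$ and $u$ change by $O(\eps+\eps^2\rho_n^{-2}+\eps^3\rho_n^{-5})=O(\eps)$. By continuity the bounds hold throughout the burst, and the core is not reached.

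Let $\tilde H$ be $H-|Gx|^2/2$ with $v$ replaced by $w$. It is conserved in the gap, including in reflections at the core. During the burst,
\[
\dot{\tilde H}=-\dot g^2\,w\cdot G^2x-\dot g\,w\cdot Gw+\dot g\,Gx\cdot(K_0x-f-F).
\]
Its change is therefore $-\eps v_n\cdot G^2x_n+O(e_n)$. With $d=x_{n+1}-x_n$ we obtain
\[
H_{n+1}-H_n=G^2x_n\cdot(d-\eps v_n)+\tfrac12|Gd|^2+O(e_n).
\]

In the gap, conservation of $\tilde H$ gives $|\dot r|=O(\rho^{-2})$, so $\rho^3$ changes by $O(\eps)$. Take a sufficiently large constant $C_1$. If $\rho_n^3>C_1\eps$, then $\rho$ stays within a factor of 2 of $\rho_n$. In this case $d-\eps v_n=O(e_n)$ and $|d|^2=O(\eps^2\rho_n^{-4})=O(e_n)$. If instead $\rho_n^3\le C_1\eps$, then $r=O(\eps^{1/3})$ throughout the period. The centre of mass moves by $O(\eps)$, so $d=O(\eps^{1/3})$. In this case both $\eps^{1/3}$ and $\eps|v_n|=O(\eps\rho_n^{-2})$ are $O(e_n)$. This proves (\ref{step}).

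\emph{Choice of $\Lambda$.} Stop the trajectory at the first $n$ for which $\rho_n<\theta\eps^{1/3}$ or $\sum_{k<n}e_k>\eps^{1/4}$. Each earlier $e_k$ is at most $\theta^{-5}\eps^{1/3}$. Up to this index, and while the state remains in $S$, accumulated errors of the form $\sum O(e_k)$ are thus less than 1 for small $\eps$. In particular $|H_n-H_0|\le1$.

Because $K_0+G^2$ is positive definite, this bounds the speeds independently of $\Lambda$ whenever $r_n\ge1$. Hence $r_n\le C'(1+t_*)$, where $C'$ denotes constants independent of $\Lambda$. The central force and the core conserve total momentum and $\ell$. The equations of motion therefore give, per period,
\begin{align*}
|\Delta Y|+|\Delta\dot Y|&\le C'\eps\,(1+|Y_n|+|\dot Y_n|+r_n)+O(e_n),\\
|\Delta\ell|&\le C'\eps\,(1+r_n)(1+|x_n|)+O(e_n).
\end{align*}
The discrete Gronwall inequality bounds these quantities, up to the duration $t_*$, independently of $\Lambda$. We choose $\Lambda$ larger than all these bounds. By induction the state stays in $S$ up to and including the stopping index.

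\emph{Probability estimate.} The volume of $S$ between $r$ and $r+dr$ is $O(r^2dr)$. This needs checking only for small $r$. Fix $Y$, $\dot Y$ and $\mathbf r$. The bound on $\ell$ restricts the transverse relative velocity to a disc of area $O(r^{-2})$. The bound on $H$ requires $|v-u|^2=1/(\beta r^4)+O(1)$, which restricts the radial velocity to two intervals of length $O(r^2)$. The allowed volume of relative velocities is thus $O(1)$, as required.

The flow preserves phase-space volume, also at the core. The probability density at every $t_n$ therefore obeys its initial bound. Summing over the $O(1/\eps)$ periods, the probability of ever being in $S$ with $\rho_n<\theta\eps^{1/3}$ is $O(\theta^3)$. The sum of $e_n$ over the remaining visits to $S$ has expectation
\[
O\Bigl(\eps+\eps\int_{\theta\eps^{1/3}}^1r^{-3}dr\Bigr)=O(\theta^{-2}\eps^{1/3}).
\]
Choose $\theta$ so that the first probability is below $(1-P_0)/2$. By Markov's inequality there is a constant $C$ such that the sum exceeds $C\eps^{1/3}$ with probability at most $(1-P_0)/2$. For small $\eps$ we have $C\eps^{1/3}<\eps^{1/4}$. With probability at least $P_0$ the trajectory is therefore never stopped, and summing (\ref{step}) gives (\ref{work}). This proves Theorem 3.

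\end{document}
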